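\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\begin{document}

\title{Stable hairy planar black holes in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the exact hairy planar AdS black holes of Ace\~na, Anabal\'on, Astefanesei and Mann, with positive scalar and Dirichlet boundary conditions, have no exponentially growing mode. This holds in every sector, at every momentum, for all values of the parameters and for all $D\geq4$. It follows from a criterion for an arbitrary potential: a planar black hole with a monotonic, sourced scalar is stable at all wavelengths if and only if its static homogeneous perturbation is nodeless and its speed of sound is real. We also find a local condition on the holographic beta function, with an optimal constant, that gives an infinite-dimensional family of exact stable black holes.
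\end{abstract}

\section{Introduction}

Scalar fields are the simplest matter that can dress a black hole, and in AdS they have a direct holographic meaning. A planar black hole with a running scalar describes a conformal field theory that has been deformed by a relevant operator and put at finite temperature. This interpretation makes sense only if the solution survives small perturbations.

Ace\~na, Anabal\'on, Astefanesei and Mann \cite{AAAM} found exact hairy planar black holes in every dimension. They showed that these are regular outside the horizon, obey the null energy condition and the first law, and have a monotonic c-function. Many more exact solutions are now known, with other horizon topologies, scalar masses and profiles \cite{FLW,FL,FC,MM}. None of the properties just listed implies stability. Our goal is to decide which of these solutions are stable.

Earlier analytic work covers particular sectors. Radial perturbations were studied in \cite{HM,AAO} and odd-parity ones in \cite{ABS}. The closest work is that of Jansen, Rostworowski and Rutkowski \cite{JRR}. They derived master equations for Einstein-scalar black holes in any dimension and proved stability in the tensor and vector sectors. In the remaining sound sector the scalar mixes with the graviton through a momentum-dependent matrix potential. To our knowledge, its stability has been examined only numerically, one model at a time, or at small momentum (see, e.g., \cite{Buchel21,Yun}).

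Thermodynamics alone does not settle the question. Gubser and Mitra \cite{GM} conjectured that a black brane is stable exactly when it is locally thermodynamically stable. A negative specific heat does cause a long-wavelength instability \cite{Reall,Buchel05,HW}, but with scalar fields the converse is false \cite{FGM,BP}.

We obtain a correct form of the converse for a single monotonic scalar. Stability at all momenta is equivalent to the positivity of one explicit quadratic form in one function of the radial coordinate. We then prove this positivity for all the black holes whose thermodynamics was studied in \cite{AAAM}, and for a large part of the families of \cite{FL,FC}. The outcome depends on the solution. In $D=4$, every black hole on the other branch of \cite{AAAM}, where the scalar is negative, is unstable.

The plan is the following. Section \ref{sec2} describes the backgrounds and their perturbations. In Section \ref{sec3} we compute the speed of sound and establish the stability criterion, and in Section \ref{sec4} we apply it to exact solutions. After the conclusions, two appendices contain the derivation of the master equation and the proof of its positivity.

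\section{General perturbations in $D$ dimensions}\label{sec2}

In this section we write a general planar black hole in variables adapted to the stability problem. We then recall the exact solutions and give the master equation with its boundary conditions.

\subsection{General set-up}

We use the conventions of \cite{AAAM},
\begin{equation}
I=\frac{1}{16\pi G_D}\int d^Dx\sqrt{-g}\Big[R-\frac12(\partial\phi)^2-V(\phi)\Big],
\end{equation}
and set $n=D-2\geq2$ and $d=D-1$. The metric is
\begin{equation}
ds^2=e^{2u}\big(-f\,dt^2+d\vec x^{\,2}\big)+\frac{du^2}{fW^2},
\end{equation}
where $f$, $W$ and $\phi$ depend on $u$. A prime denotes $d/du$. We define
\begin{equation}
b=\frac{\phi'}{\sqrt{2n}},\qquad \sigma=b^2,\qquad P=\frac{f}{f'} .
\end{equation}
The Einstein equations are
\begin{equation}\label{bg}
W'=-\sigma W,\qquad (e^{du}Wf')'=0,\qquad V=-nW^2\big[f'+(d-\sigma)f\big],
\end{equation}
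and they imply
\begin{equation}\label{P}
P'=1+(d-\sigma)P,\qquad V=-nW^2f'P',\qquad \frac{dV}{d\phi}=W^2f'\,(P\phi')' .
\end{equation}

We make three assumptions throughout:
\begin{itemize}
\item There is a regular non-degenerate horizon at $u=u_h$. Thus $P\simeq u-u_h$ near it and $P>0$ outside.
\item The scalar is monotonic, $\phi'\neq0$ on $[u_h,\infty)$.
\item At infinity $\phi\simeq\phi_0e^{-\mu u}$ with $\phi_0\neq0$ and $0<\mu<d/2$, and this behaviour can be differentiated three times.
\end{itemize}
Then $\phi_0$ is the source of an operator of dimension $\Delta=d-\mu$, and $P$ grows like $e^{du}$.

\subsection{Solutions}\label{sols}

Any profile $\phi(u)$ with these properties gives an exact solution by the usual reconstruction of the potential (see, e.g., \cite{GN}). One integrates the first two equations in (\ref{bg}) and reads $V(\phi)$ from the third.

The solutions of \cite{AAAM} are
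\begin{equation}\label{AAAM1}
ds^2=\Omega\Big(-f\,dt^2+\frac{\eta^2dx^2}{f}+d\vec x^{\,2}\Big),\qquad
\Omega=e^{2u}=\frac{\nu^2x^{\nu-1}}{\eta^2(x^\nu-1)^2},
\end{equation}
\begin{equation}\label{AAAM2}
\phi=\sqrt{\frac{n(\nu^2-1)}{2}}\,\ln x,\qquad
f=\frac1{l^2}+\frac\alpha2\int_1^x\frac{(\tilde x^\nu-1)^n}{\tilde x^{\,n(\nu-1)/2}}\,d\tilde x .
\end{equation}
Here $\nu>1$, $\alpha$ and $l$ are parameters of the potential, $\eta$ is an integration constant, and $\mu=1$. The black holes studied in \cite{AAAM} lie in the range $x>1$, where there is a horizon for every $\alpha<0$. The range $x<1$ gives a second branch.

\subsection{Master equation and boundary conditions}

A \emph{growing mode} is a solution of the linearized equations that is proportional to $e^{\lambda t+iky}$ with ${\rm Re}\,\lambda>0$ and is not pure gauge. Here $y$ is one of the planar coordinates and $k$ is real. We require the mode to be smooth on the future horizon and to obey Dirichlet conditions, which fix the boundary metric and the source. Concretely, in some gauge the orthonormal components of $\delta g$ are $O(e^{-du})$ and $\delta\phi=O(e^{-\Delta u})$, and the same holds for their $u$-derivatives.

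There are no growing tensor or vector modes \cite{JRR}. Indeed, after reduction on the $n-1$ directions transverse to $y$, these perturbations are free massless scalars and Maxwell fields with a positive coupling. Their energy is positive, has no flux at infinity, and can only leave through the horizon.

For the sound sector we introduce
\begin{equation}
e=\big(b,\sqrt{n-1}\,\big),\quad E=|e|^2,\quad K=\frac{k^2}{e^{2u}W^2f'},\quad s=\frac{2K}{n+2K},\quad \tau=1-s ,
\end{equation}
so that $K'=EK$ and $s'=Es\tau$. (The letter $e$ without an exponent always denotes this vector.) In Appendix \ref{A} we construct a gauge-invariant two-component field $\Phi(u)$ that vanishes only for pure gauge modes and obeys
\begin{equation}\label{master}
L_k\Phi=-\lambda^2\rho\,\Phi,\qquad \rho=\frac{1}{e^{2u}W^2ff'},
\end{equation}
\begin{equation}\label{L}
L_k\Phi=-(P\Phi')'+\Big[M+K-2(sP\,ee^T)'+2nsP\,ee^T\Big]\Phi .
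\end{equation}
The matrix $M={\rm diag}(M_0,0)$ does not depend on $k$ and is determined by
\begin{equation}\label{Me}
Me=(Pe')'+e' .
\end{equation}
Equation (\ref{master}) is a compact form of the planar, neutral master equations of \cite{JRR}. We rederive it because we need to know how $\Phi$ behaves at the two ends.

That behaviour is as follows. Near the horizon, for some $\epsilon>0$,
\begin{equation}\label{bch}
\Phi=O(P^\epsilon),\qquad \Phi'=O(P^{\epsilon-1}).
\end{equation}
Near infinity $\Phi=\Psi-\tau z\,e$, where
\begin{equation}\label{bci}
\Psi_1,\Psi_1'=O(e^{-\Delta u}),\quad \Psi_2,\Psi_2'=O(e^{-du}),\quad \tau z=O(e^{-(n-1)u}),\quad \tau z'=O(e^{-du}).
\end{equation}
We call a $C^2$ function with these properties \emph{admissible}. We call the black hole \emph{stable} if
\begin{equation}\label{stable}
\int_{u_h}^\infty\Phi\cdot L_k\Phi\,du\geq0\qquad\mbox{for all $k$ and all real admissible $\Phi$,}
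\end{equation}
and \emph{unstable} otherwise.

A stable black hole has no growing mode. For a complex admissible $\Phi$, the integral $\int\rho|\Phi|^2$ is finite and ${\rm Im}(P\bar\Phi\cdot\Phi')$ vanishes at both ends. Hence $\int\bar\Phi\cdot L_k\Phi$ is the sum of the integrals (\ref{stable}) for ${\rm Re}\,\Phi$ and ${\rm Im}\,\Phi$. Equation (\ref{master}) then forces $\lambda^2\leq0$.

Conversely, suppose that (\ref{stable}) fails for some $\Phi$. Every self-adjoint realization of $\rho^{-1}L_k$ whose domain contains $\Phi$ then has negative spectrum, so the master equation has exponentially growing solutions.

\section{Thermodynamics and stability}\label{sec3}

The first law in \cite{AAAM} is obtained by varying $\eta$. This rescales the temperature and the source together, so it does not give the specific heat at fixed source. For that we need a static perturbation that leaves the exact family.

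\subsection{The speed of sound}

Consider the linear system
\begin{equation}\label{static}
J=-2P\sigma\theta',\qquad J'=-\sigma'\theta,
\end{equation}
and let $(\theta_0,J_0)$ be its regular solution with $\theta_0(u_h)=1$, $J_0(u_h)=0$. Both $\sigma'$ and $1/(P\sigma)$ are integrable at infinity, so this solution has finite limits $\theta_\infty$ and $J_\infty$. Set
\begin{equation}
\delta\phi=\phi'\theta_0,\qquad \delta\ln f=2(\sigma\theta_0+J_0),\qquad \delta\ln W=-2\sigma\theta_0-J_0 .
\end{equation}
Using (\ref{static}) we find $(\delta\ln W)'=-\delta\sigma$, $\delta(Wf')=0$ and $\delta P=PJ_0$. It follows that
\[
\delta(-nW^2f'P')=nW^2f'(2\sigma P'+\sigma'P)\theta_0=\frac{dV}{d\phi}\,\delta\phi .
\]
So this perturbation solves the linearization of (\ref{bg}). It changes neither $u_h$ nor the temperature $T=e^{u}Wf'/4\pi|_{u_h}$.

It does change the source and the boundary metric. We restore them by passing to the coordinates $u+\theta_\infty$, $e^{-\theta_\infty}\vec x$ and $e^{J_\infty-\theta_\infty}t$. The entropy density $S$ and the temperature then change by $\delta\ln S=n\theta_\infty$ and $\delta\ln T=\theta_\infty-J_\infty$. For $\theta_\infty\neq0$ the speed of sound at fixed source is therefore
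\begin{equation}\label{cs}
c_s^2=\frac{d\ln T}{d\ln S}=\frac{1-R_0(\infty)}{n},\qquad R_0=\frac{J_0}{\theta_0}.
\end{equation}

For any $C^1$ function $R(u)$ with $R(u_h)=0$, define
\begin{equation}
\mathcal R[R]=R'+\sigma'-\frac{R^2}{2P\sigma},\qquad \mathcal D\theta=\theta'+\frac{R\,\theta}{2P\sigma}.
\end{equation}
Equations (\ref{static}) say that $\mathcal R[R_0]=0$. In particular, $R_0+\sigma$ is non-decreasing as long as $\theta_0>0$. If $\theta_0>0$ on $[u_h,\infty]$, we obtain
\begin{equation}\label{csbound}
c_s^2=\frac1n\Big(1-\sigma_h-\int_{u_h}^\infty\frac{R_0^2\,du}{2P\sigma}\Big)<\frac{1-\sigma_h}{n}
=\frac1n-\frac12\Big(\frac{1}{V}\frac{dV}{d\phi}\Big)^2_{u_h},
\end{equation}
where $\sigma_h=\sigma(u_h)$. The last expression is the adiabatic estimate of Gubser and Nellore \cite{GN}, which is thus a strict upper bound. It implies $c_s^2<1/n$, an inequality found at high temperature in \cite{CCN}.

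\subsection{The stability criterion}

Call $\theta$ a \emph{trial function} if it is continuous and piecewise $C^1$ on $[u_h,\infty)$, and constant beyond some $u_1$. Define
\begin{equation}\label{F}
\mathcal F[\theta]=\theta(\infty)^2+\int_{u_h}^\infty\big(2P\sigma\,\theta'^2+\sigma'\theta^2\big)\,du .
\end{equation}
Completing the square gives
\begin{equation}\label{square}
2P\sigma\theta'^2+\sigma'\theta^2=2P\sigma(\mathcal D\theta)^2+\mathcal R\,\theta^2-(R\theta^2)',
\end{equation}
and hence
\begin{equation}\label{FR}
\mathcal F[\theta]=\int_{u_h}^{u_1}\big[2P\sigma(\mathcal D\theta)^2+\mathcal R\,\theta^2\big]du+(1-\sigma-R)\,\theta^2\Big|_{u_1}.
\end{equation}

Our general result is that \emph{the following four statements are equivalent:}
\begin{enumerate}
\item[(a)] \emph{The black hole is stable.}
\item[(b)] \emph{$\mathcal F[\theta]\geq0$ for every trial function.}
\item[(c)] \emph{$\theta_0>0$ on $[u_h,\infty]$ and $c_s^2\geq0$.}
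\item[(d)] \emph{There is a $C^1$ function $R$ with $R(u_h)=0$, $\mathcal R[R]\geq0$ and $R\leq1-\sigma$.}
\end{enumerate}
By (\ref{Me}), $(b\theta_0,0)$ is annihilated by $L_0$. The first half of (c) is therefore the Sturm condition for the homogeneous scalar mode. The second half is the condition of Gubser and Mitra.

\medskip\noindent\textbf{(a)$\Rightarrow$(b).}
Suppose that $\mathcal F[\theta]<0$. We can take $\theta$ smooth. Let $\theta_1=\theta(\infty)$ and $\zeta=\theta-\theta_1$, and for $k\neq0$ set
\[
\Phi=\theta_1\tau e+(b\zeta,0).
\]
This function satisfies (\ref{bci}). From (\ref{Me}), $K\tau=ns/2$ and $(sP)'=s+2nsP-EPs^2$ we obtain
\begin{equation}
L_k(\tau e)=\tau e'+s\Big(\frac n2-E\tau\Big)e,\qquad \tau e\cdot L_k(\tau e)=\frac12(E\tau^2-n\tau)' .
\end{equation}
At fixed $k$, $\tau\to0$ at infinity. As $k\to0$, $s$ and $s'$ tend to zero uniformly on $[u_h,u_1]$. Therefore
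\begin{equation}
\lim_{k\to0}\int\Phi\cdot L_k\Phi=\frac{\theta_1^2}{2}(1-\sigma_h)+\theta_1\!\int\!\sigma'\zeta+\int\!\Big(P\sigma\zeta'^2+\frac{\sigma'}2\zeta^2\Big)=\frac12\mathcal F[\theta]<0 .
\end{equation}
To meet (\ref{bch}), multiply $\Phi$ by a cutoff $g$ that vanishes near the horizon. The integral becomes $\int(g^2\,\Phi\cdot L_k\Phi+Pg'^2|\Phi|^2)$. Since $\int du/P$ diverges at $u_h$, a logarithmic cutoff changes it by an arbitrarily small amount. Thus (\ref{stable}) fails for all sufficiently small $k\neq0$.

\medskip\noindent\textbf{(b)$\Rightarrow$(c).}
Let $\theta_0>0$ on $[u_h,u_1]$. In (\ref{FR}) take $R=R_0$ and $\theta=\theta_0$ up to $u_1$. This gives $R_0+\sigma\leq1$ at $u_1$, and we already know that $R_0+\sigma\geq\sigma_h$. So $R_0$ stays bounded, and $\theta_0=\exp(-\int R_0/2P\sigma)$ cannot reach zero at finite $u$ or at infinity. Also $R_0(\infty)\leq1$, which is $c_s^2\geq0$.

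\medskip\noindent\textbf{(c)$\Rightarrow$(d).}
The function $R_0+\sigma$ is non-decreasing with limit $R_0(\infty)\leq1$, so we can take $R=R_0$.

\medskip\noindent\textbf{(d)$\Rightarrow$(a).}
This is the main step, and it is proved in Appendix \ref{B}. The operator (\ref{L}) is not manifestly monotonic in $k$. However, a shift $a=\Phi-\xi e$, where $\xi$ solves a first-order equation sourced by $\Phi$, gives
\begin{equation}\label{key}
\int\Phi\cdot L_k\Phi\,du\;\geq\;\int\mathcal Q[a]\,du+\int K|a|^2du ,
\end{equation}
with a density $\mathcal Q$ that does not depend on $k$. A second shift, built from $R$, turns $\int\mathcal Q$ into a sum of squares.

\medskip
Finally, if (d) holds and $\mathcal R[R]$ is not identically zero, then $c_s^2>0$. To see this, evaluate (\ref{FR}) on $\theta_0$ truncated at $u_1$, once with $R_0$ and once with $R$. Letting $u_1\to\infty$ gives $nc_s^2\theta_\infty^2\geq\int\mathcal R[R]\,\theta_0^2>0$.

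\section{Examples and AdS/CFT duality}\label{sec4}

Equation (\ref{static}) is usually not solvable in closed form, even on an exact background. Statement (d) requires only an inequality. In this section we give one function $R$ that works for a large class of flows, and then apply it to the known solutions.

\subsection{A condition on the beta function}

In the dual theory $\beta=\phi'$ is the beta function of the coupling $\phi$. The c-function of \cite{AAAM} is proportional to $W^{-n}$, so its logarithmic slope is $n\sigma=\beta^2/2$. We also define the running exponent
\begin{equation}
\mu_{\rm eff}=-\frac{d\beta}{d\phi}=-\frac{\sigma'}{2\sigma},
\end{equation}
which tends to $\mu$ in the UV.

Take
\begin{equation}\label{R}
R=(1-\sigma)\frac{G}{1+G},\qquad G=\frac{2d}{3}P\sigma .
\end{equation}
By (\ref{P}), $G'=(d-\sigma-2\mu_{\rm eff})G+2d\sigma/3$. Then
\begin{align}
(1+G)^2\,\mathcal R&=(1+G)\sigma'+(1-\sigma)G'-\frac d3(1-\sigma)^2G\nonumber\\
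&=2(\sigma+G)\Big[\frac d3(1-\sigma)-\mu_{\rm eff}\Big]+\frac{d-3}{3}\,G\sigma(1-\sigma).\label{RR}
\end{align}
If $\sigma<1$ we also have $R<1-\sigma$. Therefore \emph{a planar black hole in $D\geq4$ is stable whenever}
\begin{equation}\label{local}
\beta^2<2(D-2)\qquad\mbox{\emph{and}}\qquad-\frac{d\beta}{d\phi}\leq\frac{D-1}{3}\Big(1-\frac{\beta^2}{2(D-2)}\Big)
\end{equation}
\emph{hold on and outside the horizon.} Together with the reconstruction of Section \ref{sols}, this gives exact stable black holes that depend on a free function, in every $D\geq4$ and for every $2d/3<\Delta<d$. We show below that the constant $(D-1)/3$ cannot be increased.

\subsection{Black hole solutions}

For the solutions (\ref{AAAM1})--(\ref{AAAM2}), define
\begin{equation}
q=\frac{1}{1+\nu\coth(\frac\nu2\ln x)} .
\end{equation}
Then $du/d\ln x=-1/(2q)$ and $dq/d\ln x=[(1-q)^2-\nu^2q^2]/2$, which give
\begin{equation}\label{q}
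\sigma=(\nu^2-1)q^2,\qquad \mu_{\rm eff}=1-\sigma-2q .
\end{equation}
The square bracket in (\ref{RR}) becomes
\begin{equation}\label{bracket}
\frac d3(1-\sigma)-\mu_{\rm eff}=\frac{D-4}{3}(1-\sigma)+2q .
\end{equation}

For $x>1$ we have $0<q<1/(\nu+1)$. Hence $\sigma<(\nu-1)/(\nu+1)<1$ and (\ref{bracket}) is positive. This proves our main statement: \emph{for all $D\geq4$, $\nu>1$, $\alpha<0$ and $\eta$, the black holes of \cite{AAAM} in the range $x>1$ have no growing mode, in any sector and at any momentum. Their specific heat at fixed source is positive, with $0<c_s^2<(1-\sigma_h)/(D-2)$.}

For $x<1$ we have $q<0$, and the conclusion changes. In $D=4$, equation (\ref{RR}) reads
\[
(1+G)^2\mathcal R=4q(\sigma+G)<0 .
\]
In (\ref{FR}) take $\theta=\exp(-\int R/2P\sigma)$ up to $u_1$. This function is bounded and has $\mathcal D\theta=0$. The boundary term tends to zero as $u_1\to\infty$, because $1-\sigma-R=(1-\sigma)/(1+G)$ and $G\to\infty$. So $\mathcal F<0$ for large $u_1$, and \emph{every four-dimensional black hole with $x<1$ is unstable}.

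For $x<1$ and $D\geq5$, both $|q|$ and $\sigma$ are largest at the horizon. The black hole is stable if $6|q_h|\leq(D-4)(1-\sigma_h)$, by (\ref{bracket}). It is unstable if $\sigma_h\geq1$, by (\ref{csbound}). In the intermediate range the answer is given by (c), but we have not evaluated it in closed form.

The same formulas apply to the later solutions with a minimally coupled scalar.
\begin{itemize}
\item The first class of Fan and L\"u \cite{FL} is the limit $\nu\to\infty$, with $\sigma<1$ and $\mu_{\rm eff}=1-\sigma$. It is stable for all $D\geq4$. In $D=4$ we have $\mathcal R=0$, so (\ref{R}) equals $R_0$ and $c_s^2=0$ exactly. These black holes lie on the threshold of instability.

\item The solutions of Fan and Chen \cite{FC} have $\phi=k_0\,{\rm arcsinh}\,e^{-\mu u}$, up to a shift of $u$. Then $\sigma=\sigma_*\tanh^2(\phi/k_0)$ and $\mu_{\rm eff}=\mu(1-\sigma/\sigma_*)$, where $\sigma_*=\mu^2k_0^2/2n$. If $\mu\leq d/3$ and $\sigma_*\leq1$, they are stable for every position of the horizon.

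\item The second class of \cite{FL} has $\phi=e^{-\mu u}$ and $\mu_{\rm eff}=\mu$. It is stable if $\sigma_h\leq1-3\mu/d$. For $d/3\leq\mu<d/2$ it is always unstable. Indeed, (\ref{P}) gives $P<(e^{d(u-u_h)}-1)/d$. For $\theta=e^{-\mu(u-u_h)}$, truncated at $u_1\to\infty$, we then have
\begin{equation}
\mathcal F\to2\mu\sigma_h\int_{u_h}^\infty(\mu P-1)\,\theta^4\,du<\frac{(d-3\mu)\,\sigma_h}{2(4\mu-d)}\leq0 .
\end{equation}
\end{itemize}
The last example, with $\mu=d/3$ and small $\sigma_h$, is unstable and satisfies (\ref{local}) with any larger constant in place of $(D-1)/3$. The constant is therefore optimal.

\section{Conclusions}

We have shown that the exact hairy planar black holes of \cite{AAAM} with $x>1$ are mode stable in all dimensions $D\geq4$, with no restriction on the parameters. They belong to an infinite-dimensional class of stable solutions selected by the inequality (\ref{local}) on the holographic RG flow.

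The underlying criterion holds for any potential. Under our assumptions, a black hole that is stable at long wavelengths cannot have a spatially modulated instability at a finite wavelength. The only condition that must be added to that of Gubser and Mitra is the absence of nodes in one static homogeneous perturbation.

Our results concern linear modes with Dirichlet conditions. We have not proved decay or nonlinear stability, and the instabilities are established at the level of the master equation. Mixed boundary conditions, which are allowed for (\ref{AAAM1}) in $D=4$, are not covered and can behave differently \cite{HM,AAO}. It would be interesting to treat them, and to include several scalars and gauge fields.

\appendix

\section{Details on the linearized equations of motion}\label{A}

Sound modes preserve the symmetries of the $n-1$ directions transverse to $y$, so we can write
\[
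ds^2=e^{-2(n-1)w}ds_3^2+e^{2w}d\vec x_\perp^{\,2}.
\]
The three-dimensional Lagrangian is $R-\frac12|\partial\varphi|^2-U$, with
\[
\varphi=\big(\phi,\sqrt{2n(n-1)}\,w\big),\qquad U=e^{-2(n-1)w}V(\phi).
\]
The background has $w=u$ and $ds_3^2=-N^2dt^2+du^2/v^2+r^2dy^2$, where
\[
r=e^{nu},\qquad N=\sqrt f\,r,\qquad v=\sqrt f\,We^{-(n-1)u}.
\]

We foliate by the surfaces of constant $u$. They have lapse $\mathcal N$, covariant derivative $D_a$, scalar curvature $R^{(2)}$, and extrinsic curvature $\kappa^a{}_b$ with diagonal entries $\kappa_t,\kappa_y$. A dot is the unit normal derivative. Up to terms quadratic in the perturbation, the Einstein equations give
\begin{align}
\kappa_t\kappa_y-\tfrac12R^{(2)}&=\tfrac14|\dot\varphi|^2-\tfrac12U,\label{gauss}\\
D_a\kappa^a{}_b-\partial_b(\kappa_t+\kappa_y)&=\tfrac12\dot\varphi\cdot\partial_b\varphi,\label{codazzi}\\
\dot\kappa_y+\kappa_y^2+\mathcal N^{-1}D^yD_y\mathcal N&=-\tfrac14|\dot\varphi|^2-\tfrac12U.\label{riccati}
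\end{align}
On the background, $Nrv\propto P$ and
\begin{equation}
\kappa_y=nv,\qquad \kappa_t-\kappa_y=\frac{v}{2P},\qquad \dot\varphi=\sqrt{2n}\,v\,e,\qquad \frac{k^2}{r^2}=\frac{v^2K}{P},
\end{equation}
\begin{equation}\label{gradU}
\dot\kappa_y+\tfrac12|\dot\varphi|^2=\kappa_y(\kappa_t-\kappa_y),\qquad
\partial_\varphi U=\ddot\varphi+(\kappa_t+\kappa_y)\dot\varphi=\sqrt{2n}\,\frac{v^2}{P}(Pe)' .
\end{equation}

\paragraph{The master field.}
Write $\delta\varphi=\sqrt{2n}\,\Psi$, $A=\delta\ln N$, $B=\delta\ln\mathcal N$ and $C=\delta\ln r$. Define
\begin{equation}
j=\tfrac12\dot\varphi\cdot\delta\varphi=nv\,e\cdot\Psi,\qquad z=\frac{2P}{nv}(\delta\kappa_y+j).
\end{equation}
With (\ref{gradU}), the linearization of (\ref{riccati}) is
\[
\frac{v}{r^2}\big[r^2(\delta\kappa_y+j)\big]'=\Big[\kappa_y(\kappa_t-\kappa_y)+\frac{k^2}{r^2}\Big]B-(\kappa_t-\kappa_y)j .
\]
The coefficient of $B$ equals $nv^2/(2P\tau)$, and $r^2v/P\propto f^{-1/2}$. Hence
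\begin{equation}\label{z}
z'-\frac{z}{2P}=\frac B\tau-e\cdot\Psi .
\end{equation}
Diffeomorphisms tangent to the leaves do not change $\Psi$ or $z$. A displacement of $u$ by $\xi$ adds $\xi e$ to $\Psi$ and $(\dot\kappa_y+k^2/r^2)\xi/v$ to $\delta\kappa_y$, so it adds $\xi/\tau$ to $z$. Thus
\begin{equation}
\Phi=\Psi-\tau z\,e
\end{equation}
is gauge invariant.

\paragraph{Boundary conditions.}
With Dirichlet conditions, $B$, $e\cdot\Psi$ and $\delta\kappa_y/v$ are $O(e^{-du})$. So $z$ is bounded, and (\ref{z}) gives $\tau z'=O(e^{-du})$. For $k\neq0$ we have $\tau=O(e^{-(n-1)u})$. For $k=0$, equation (\ref{cod}) below gives $z=C/n=O(e^{-du})$. This proves (\ref{bci}).

On the future horizon, $P/v^2$ and $v\,\delta\kappa_y=\delta(\nabla^y\nabla_yu)-\frac n2\delta g^{uu}$ are smooth. Hence $e^{\lambda t}\Phi$ is smooth there, which means that $\Phi$ is $P^{\lambda/4\pi T}$ times a smooth function. This proves (\ref{bch}).

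\paragraph{The master equation.}
For $k\neq0$ and $\lambda\neq0$ we use the tangential diffeomorphisms to set $\kappa^t{}_y=0$ and $g_{ty}=0$. The two components of (\ref{codazzi}) become
\begin{equation}\label{cod}
C=nz,\qquad \delta\kappa_t=-j-\frac{v}{2P}A .
\end{equation}
For $k=0$ the components $\delta g_{ty}$ and $\delta g_{uy}$ belong to the vector sector, and the first equation holds in any gauge. In that case only $\delta\kappa_t$ enters below, and we read the second equation as the definition of the symbol $A$.

Now choose the gauge $z=0$, and put $X=e\cdot\Phi$ and $Y=e'\cdot\Phi$. Then $\Psi=\Phi$, $C=0$, $\delta\kappa_y=-nvX$, and (\ref{z}) gives $B=\tau X$. Since $\frac12\delta R^{(2)}=k^2A/r^2$, the linearization of (\ref{gauss}) multiplied by $P/(nv^2)$ is
\[
-\Big(2nP+\frac12\Big)X-\frac{A}{2\tau}=P(X'-Y)-PE\tau X-P'X-PY .
\]
Using $P'=1+(2n-E)P$, we find
\begin{equation}\label{Aeq}
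A=\tau\big[(1-2PEs)X-2PX'+4PY\big].
\end{equation}
If $\Phi=0$, then $A=B=C=0$ and $\delta\kappa^a{}_b=0$. For $k\neq0$ this forces the shift vector to vanish too. For $k=0$ what remains is a redefinition of $t$. In both cases the mode is pure gauge.

The variation of the wave operator is
\[
\delta(\Box\varphi)=\Box\,\delta\varphi-2B\,\partial_\varphi U+\big[(\kappa_t+\kappa_y)B-\dot B+\delta\kappa_t+\delta\kappa_y\big]\dot\varphi .
\]
With $H=P\,\partial^2_\varphi U/v^2$, the scalar equations therefore read
\[
(P\Phi')'-(K+\lambda^2\rho+H)\Phi-2\tau X(Pe)'+\Big[\Big(2nP+\frac12\Big)\tau X-P(\tau X)'-2nPX-\frac A2\Big]e=0 .
\]
By (\ref{Aeq}) the square bracket equals $-2nsPX+2PEs\tau X-2\tau PY$. The last two terms then add up to $-[2(\tau Pee^T)'+2nsPee^T]\Phi$. This is (\ref{master}), with $M=H+2(Pee^T)'$.

Since $U$ is exponential in $w$, (\ref{gradU}) shows that the second row of $H$ is $-2\sqrt{n-1}\,(Pe)'$. Thus $M={\rm diag}(M_0,0)$. Differentiating the expression for $\partial_\varphi U$ in (\ref{gradU}) gives
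\[
He=(Pe)''-(d+\sigma+2n-2)(Pe)' .
\]
Therefore $Me=(Pe)''-(d-\sigma)(Pe)'+P\sigma'e$, which reduces to (\ref{Me}) by (\ref{P}).

\section{Details on the positivity of the master operator}\label{B}

Here we prove that (d) implies (a). The second step below is a matrix version of the $S$-deformation of \cite{IK}. The first step is a nonlocal shift. It is motivated by the relation between static modes and the spectrum of the Euclidean solution \cite{GM,Reall}, and the variable $a$ is modelled on the gauge-invariant domain wall fluctuations of \cite{BHM}. The proof itself uses only the following identity.

\paragraph{A shift identity.}
Let $p=1/(1+2nP)$ and $\gamma=1/(4Pp\tau)$. From $P'=1+(2n-E)P$ and $s'=Es\tau$,
\begin{equation}\label{aux}
\begin{aligned}
(sP)'&=s+2nsP-EPs^2, & (Pp)'&=p-EPp^2,\\
\gamma'/\gamma&=E(p+s)-1/P,\qquad & \gamma(p-s)&=1/(4P)-K .
\end{aligned}
\end{equation}
For real two-component functions $\Phi$ and $a$, put $X=e\cdot\Phi$, $Y=e'\cdot\Phi$, $X_a=e\cdot a$, $Y_a=e'\cdot a$, and
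\begin{align}
\mathcal E_k[\Phi]&=P|\Phi'|^2+\Phi\cdot M\Phi+K|\Phi|^2+2nsPX^2+4sPX(X'-Y),\\
\mathcal Q[a]&=P|a'|^2+a\cdot Ma+4PpX_a(X_a'-Y_a).
\end{align}
Directly from (\ref{L}),
\begin{equation}\label{LE}
\Phi\cdot L_k\Phi=\mathcal E_k[\Phi]-(P\Phi\cdot\Phi'+2sPX^2)' .
\end{equation}
If $a=\Phi-\xi e$ for an arbitrary function $\xi$, we claim that
\begin{equation}\label{id}
\mathcal Q[a]+K|a|^2-\mathcal E_k[\Phi]=\Theta'+\ell\,\big[4PY-2PX'+PE\ell+(1-2PEs)X-2\gamma\xi\big].
\end{equation}
Here
\[
\ell=\xi'-\frac{\xi}{2P}-pX_a+sX,\qquad \Theta=\Theta_1+\Theta_2+\gamma\xi^2,
\]
\[
\Theta_1=\tfrac12PE'\xi^2-2P\xi Y,\qquad \Theta_2=PpX_a^2-sPX^2-\xi X+\tfrac12E\xi^2 .
\]

To check this, note that $X_a=X-E\xi$ and $Y_a=Y-E'\xi/2$. By (\ref{Me}), the first two terms of $\mathcal Q[a]$ minus those of $\mathcal E_k[\Phi]$ equal
\[
\Theta_1'-2\xi Y+4P\xi'Y-2P\xi'X'+PE\xi'^2+\tfrac12E'\xi^2 .
\]
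Subtract $\Theta_1'+\Theta_2'$ from the left side of (\ref{id}). In what remains, the coefficient of $Y$ is $4P\ell$, that of $X'$ is $-2P\ell$, and that of $E'$ vanishes. By the first line of (\ref{aux}), the other terms are
\[
PE\big[(\xi'-pX_a)^2-s^2X^2\big]+X_a(\xi'-pX_a)+sX^2-K\xi(2X-E\xi).
\]
Substituting $\xi'-pX_a=\ell+\xi/(2P)-sX$ turns them into
\[
\ell\,\big[PE\ell+(1-2PEs)X\big]+\Big(\frac1{4P}-K\Big)\xi(2X-E\xi).
\]
By the second line of (\ref{aux}), the last term equals $(\gamma\xi^2)'-2\gamma\xi\ell$. This proves (\ref{id}).

\paragraph{First step: removing the momentum.}
Let $\Phi$ be real and admissible. We choose $\xi$ to solve the linear equation $\ell=0$. Near infinity write $\xi=-\tau z+\xi_1$, so that $a=\Psi-\xi_1e$. The equation becomes
\[
\xi_1'+\Big(pE-\frac1{2P}\Big)\xi_1=\tau\Big(z'-\frac z{2P}\Big)+(p-s)\,e\cdot\Psi .
\]
Both the coefficient of $\xi_1$ and the right side are $O(e^{-du})$. So there is a solution with $\xi_1,\xi_1'=O(e^{-du})$, and $a$ then has the same fall-off as $\Psi$.

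We continue this $\xi$ inwards. Near the horizon the homogeneous solution behaves as $P^{1/2}$ and the source is bounded. Hence $\xi/P^{1/2}$ has a finite limit and $\xi'=O(P^{-1/2})$.

Combining (\ref{LE}) and (\ref{id}), and using $\ell=0$ to eliminate $\xi'$, we get
\begin{equation}
\Phi\cdot L_k\Phi=\mathcal Q[a]+K|a|^2-\mathcal B',
\end{equation}
\begin{equation}
\mathcal B=Pa\cdot a'+2PpX_a^2+\xi\big[P(X_a'-2Y_a)+(PpE-\tfrac12)X_a\big]+\gamma\xi^2 .
\end{equation}
At infinity, $Pa\cdot a'=O(e^{-(d-2\mu)u})$ and $X_a,X_a',Y_a=O(e^{-du})$. Also $\xi=O(e^{-(n-1)u})$ and $\gamma=O(e^{(n-1)u})$. Thus $\mathcal B\to0$. At the horizon every term of $\mathcal B$ tends to zero except $\gamma\xi^2$, whose limit is non-negative. Integration gives (\ref{key}).

\paragraph{Second step: positivity of $\mathcal Q$.}
By (\ref{Me}), $M_0=O(P)$ at infinity. Cutting $a$ off smoothly between $u_1$ and $u_1+1$ therefore changes $\int\mathcal Q[a]$ by $O(e^{-(d-2\mu)u_1})$. So it is enough to treat functions $a$ that vanish at large $u$.

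Let $R$ be as in (d). We define two functions $\theta$ and $\chi$ by $a=\tilde\Phi-\tilde\xi e$, where
\begin{equation}
\tilde\Phi=\big(b\theta,\sqrt{n-1}\,\chi\big),\qquad \tilde\xi=2Pp\big[(\sigma+R)\theta+(n-1)\chi\big].
\end{equation}
The linear map $(\theta,\chi)\mapsto(\theta-\tilde\xi,\chi-\tilde\xi)$ has determinant
\[
p\,\big[1+2P(1-\sigma-R)\big].
\]
This is positive because $R\leq1-\sigma$. Hence $\theta$ and $\chi$ are well defined and bounded, and they vanish at large $u$.

Apply (\ref{id}) to $\tilde\Phi$ and $\tilde\xi$ with $k=0$, so that $s=K=0$. The corresponding $\tilde\ell$ need not vanish. We have
\[
\tilde X=\sigma\theta+(n-1)\chi,\qquad \tilde Y=\tfrac12\sigma'\theta,\qquad 2\gamma\tilde\xi=\tilde X+R\theta .
\]
The square bracket in (\ref{id}) is therefore
\[
PE\tilde\ell-2P\big[\sigma\mathcal D\theta+(n-1)\chi'\big].
\]
By (\ref{Me}) and (\ref{square}),
\[
\mathcal E_0[\tilde\Phi]=P\sigma(\mathcal D\theta)^2+(n-1)P\chi'^2+\tfrac12\mathcal R\theta^2+\tfrac12\big[(P\sigma'-R)\theta^2\big]' .
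\]
Adding these and using $E=\sigma+n-1$, we arrive at
\begin{equation}
\mathcal Q[a]=P\sigma(\mathcal D\theta-\tilde\ell)^2+(n-1)P(\chi'-\tilde\ell)^2+\tfrac12\mathcal R\,\theta^2+\Big[\tilde\Theta+\tfrac12(P\sigma'-R)\theta^2\Big]' .
\end{equation}
The quantity in the last bracket vanishes at large $u$. It also vanishes at the horizon, where $\tilde\xi$ and $R$ are $O(P)$. Since $\mathcal R\geq0$, we conclude that $\int\mathcal Q[a]\geq0$. With (\ref{key}), this proves (\ref{stable}).

\end{document}
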